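\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,bm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\I}{\mathbf 1}
\newcommand{\CC}{\mathbf C}
\newcommand{\Cex}{\check{\mathbf C}}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of Large Deviations and Metastability\\ for Heavy-Tailed Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of the main theorems of Wang and Rhee on the recursion
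$X_{j}=X_{j-1}+\varphi_b\big(\eta a(X_{j-1})+\eta\sigma(X_{j-1})Z_j\big)$,
where the noise is regularly varying and $\varphi_b$ truncates steps at length $b\in(0,\infty]$.
These are the locally uniform sample-path large deviations, for any number of big jumps, and the joint limit law of the first exit time and exit location. Hypotheses and conclusions are unchanged.
For the large deviations, we plant $k$ big jumps in an otherwise unconditioned noise sequence and apply the weak law of large numbers. For the exit problem, we compute the probability of leaving during one delayed time window of fixed length and obtain a linear integral equation for the survival probability.
\end{abstract}

\tableofcontents

\section{Introduction}

The Freidlin--Wentzell theory \cite{FW} derives the exit behavior of a randomly perturbed dynamical system from large deviations of its paths. When the perturbation is heavy-tailed, rare events are caused by a few large noise terms. Events caused by one such term were described at the path level in \cite{HLMS}, and the corresponding exit problem was solved in \cite{IP}. For random walks and L\'evy processes, Rhee, Blanchet and Zwart \cite{RBZ} treated any number of big jumps, using the $\mathbb M$-convergence of \cite{LRR}. Dombry, Tillier and Wintenberger \cite{DTW} developed a version for point processes.

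Wang and Rhee \cite{WR} extended this theory to stochastic difference equations with state-dependent coefficients and truncated steps, a model for stochastic gradient descent with clipping. They obtained sharp large deviations, locally uniform in the initial value, and deduced the limit law of an exit that requires several big jumps. Their large deviations proof uses a uniform Portmanteau theorem, asymptotic equivalence with an auxiliary jump process, and quantitative bounds on how errors propagate through jumps. Their exit proof uses a regeneration theory of ``asymptotic atoms,'' as does their later paper \cite{WR26}. We know of no other proofs of these results.

This paper proves the same theorems without that machinery.
\begin{itemize}
\item {\bf Heavy-Tailed Large Deviations.} Theorem~\ref{thm:LD} is Theorems~2.5 and~2.6 of \cite{WR}. We reduce it to convergence in probability of a process with $k$ planted jumps. One argument covers the truncated and the untruncated dynamics.
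\item {\bf Metastability Analysis.} Theorem~\ref{thm:exit} is Theorem~2.8 and Corollary~2.9 of \cite{WR}. We deduce it from Theorem~\ref{thm:LD} using the Markov property at deterministic times.
\end{itemize}
No result of \cite{WR,WR26} is used. Apart from textbook facts, the only input is the von Bahr--Esseen inequality, which is stated in Section~\ref{sec:LD}.

\subsection{Overview of the Paper}

Call $Z_j$ \emph{large} if $\eta|Z_j|>\delta$, where $\delta$ is small and fixed, and let $R$ be the number of large terms up to time $T/\eta$.

\medskip\noindent{\bf Large Deviations.}
Small terms can move the process a fixed distance away from the ODE only by moving it a short distance many times in succession. Each short move costs a fixed power of $\eta$, so such a deviation can be made less likely than any prescribed power. This replaces the splitting of the noise at an intermediate scale, the recentering and the Bernstein estimates of \cite[Lemma~3.1]{WR}. It follows that outcomes with $R<k$ are negligible for an event that needs $k$ jumps.

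Outcomes with $R>k$ are negligible too, so we may multiply by $\binom Rk$ inside the expectation. Under this weight the noise has an exact description: $k$ uniformly placed terms are conditioned to be large, and \emph{all the others keep their original law}. After this change of measure no rare event is left, and the weak law of large numbers identifies the limit. In particular, no error has to be tracked quantitatively through a jump.

\medskip\noindent{\bf Metastability Analysis.}
We consider the probability of leaving the domain during a window $(u,u']$ of scaled time, with $u$ large and fixed. The delay $u$ has two effects. It makes the exit require the full number of jumps from every starting point. It also removes all edge effects, so that from the origin the limit is \emph{exactly} $u'-u$ times the exit measure. Since the surviving process is near the origin at most times, the Markov property gives
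$p(t)=1-c\int_0^tp(s)\,ds+o(1)$
for the rescaled survival probability $p$. This needs no regeneration times and no limit in the length of the window.

\medskip
Several ingredients are borrowed. Separating large from small noise is standard \cite{IP,RBZ,WR}. Iterating a weak maximal bound along stopping times is the device behind the Hoffmann-J{\o}rgensen inequality \cite{HJ}. Weighting by $\binom Rk$ is an elementary case of the Campbell--Mecke formula, and factorial moments appear in the multiple-jump results of \cite{DTW}. From \cite{WR} we take the formulation of the theorems, the idea of restarting the ODE at each large term, and the observation that a long gap between jumps returns a path to the origin (Lemmas~4.4 and~D.2 there). The smaller domains in Section~\ref{sec:exit} are reduced domains of attraction, as in \cite{DHI}. That fast loss of memory produces exponential exit times is a classical principle; see \cite{FMNS} and its references.

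Section~\ref{sec:main} states the results. Sections~\ref{sec:LD} and~\ref{sec:exit} prove them. The variants stated without proof in Appendices~A and~B of \cite{WR} are not discussed.

\section{Main Results}\label{sec:main}

We write $|\cdot|$ for the Euclidean norm and the induced matrix norm, $\bar B_\epsilon$ for the closed ball of radius $\epsilon$ about the origin, and $E^\circ$, $E^-$ for the interior and closure of $E$. Two sets are \emph{bounded away} from each other if their distance is positive; every set is bounded away from $\emptyset$. For $E\subseteq\R$, let $E^{k\uparrow}$ be the set of strictly increasing $k$-tuples in $E$. We write $\mu(f)=\int f\,d\mu$.

For a subset $\mathbb C$ of a metric space $\mathbb S$, let $\mathcal C(\mathbb S\setminus\mathbb C)$ consist of the bounded continuous $f:\mathbb S\to[0,\infty)$ whose support is bounded away from $\mathbb C$. Convergence of measures in $\mathbb M(\mathbb S\setminus\mathbb C)$ means convergence of the integrals of all such $f$.

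\subsection{Heavy-Tailed Large Deviations}

Let $Z,Z_1,Z_2,\dots$ be iid in $\R^d$, and let $a:\R^m\to\R^m$ and $\sigma:\R^m\to\R^{m\times d}$. Fix $b\in(0,\infty]$. Let $\varphi_b$ be the nearest-point projection onto $\bar B_b$, with $\varphi_\infty$ the identity; it is $1$-Lipschitz. For $\eta>0$ define
\begin{equation}\label{eq:rec}
X_j=X_{j-1}+\varphi_b\big(\eta a(X_{j-1})+\eta\sigma(X_{j-1})Z_j\big),\qquad j\ge1 .
\end{equation}
The dependence on $\eta$ and $b$ is suppressed, and $\P_x$, $\E_x$ refer to $X_0=x$. Put
\[
H(u)=\P(|Z|>u),\qquad \lambda=\lambda(\eta)=\eta^{-1}H(\eta^{-1}).
\]

\begin{assumption}[Regular Variation]\label{A1}
$\E Z=0$, and $H$ is regularly varying with index $-\alpha$ for some $\alpha>1$. As $u\to\infty$, $\P(Z/u\in\cdot\,)/H(u)\to\nu$ in $\mathbb M(\R^d\setminus\{0\})$. Here $\nu$ is given in polar coordinates by $\alpha r^{-\alpha-1}dr\times\mathbf S$, for a probability measure $\mathbf S$ on the unit sphere.
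\end{assumption}

\begin{assumption}[Lipschitz Continuity]\label{A2}
The maps $a$ and $\sigma$ are $D$-Lipschitz for some $D<\infty$.
\end{assumption}

\begin{assumption}[Truncation or Boundedness]\label{A3}
Either $b<\infty$, or $a$ and $\sigma$ are bounded.
\end{assumption}

Let $y_t(x)$ solve $\dot y=a(y)$ with $y_0(x)=x$. By Gronwall's inequality,
\begin{equation}\label{eq:flow}
|y_t(x)-y_t(x')|\le e^{Dt}|x-x'|.
\end{equation}
Given $T>0$, let $\D$ be the space of c\`adl\`ag paths $[0,T]\to\R^m$ with the metric
\[
d_{J_1}(\xi,\zeta)=\inf_\gamma\sup_{t\le T}\big(|\gamma(t)-t|\vee|\xi_{\gamma(t)}-\zeta_t|\big),
\]
where $\gamma$ ranges over the increasing homeomorphisms of $[0,T]$. The scaled path $\bm X\in\D$ is $\bm X_t=X_{\lfloor t/\eta\rfloor}$.

For $\bm w\in(\R^d)^k$, $\bm v\in(\R^m)^k$ and $\bm t\in(0,T]^{k\uparrow}$, let $\xi=\bar h^{(k)}(x,\bm w,\bm v,\bm t)$ be the path that starts at $x$, follows the ODE away from the times $t_j$, and satisfies
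\[
\xi_{t_j}=\xi_{t_j-}+v_j+\varphi_b\big(\sigma(\xi_{t_j-}+v_j)w_j\big),\qquad 1\le j\le k.
\]
Write $h^{(k)}(x,\bm w,\bm t)$ for this path when $\bm v=0$. Let $\D^{(k)}_A(\epsilon)$ be the set of paths $\bar h^{(k)}(x,\bm w,\bm v,\bm t)$ with $x\in A$ and all $|v_j|\le\epsilon$, and let $\D_A^{(-1)}(\epsilon)=\emptyset$. These sets increase with $k$, because $v_j=w_j=0$ is allowed. The limit measures are
\[
\CC^{(k)}(\,\cdot\,;x)=\int_{(0,T)^{k\uparrow}}\int\I\big\{h^{(k)}(x,\bm w,\bm t)\in\cdot\,\big\}\,\nu^k(d\bm w)\,d\bm t .
\]
For $k=0$ this is the unit mass at the path $y_\cdot(x)$.

\begin{theorem}\label{thm:LD}
Let Assumptions~\ref{A1}--\ref{A3} hold. Let $k\ge0$ be an integer, $T,\epsilon>0$, and $A\subset\R^m$ compact. Then
\begin{equation}\label{eq:unif}
\lim_{\eta\downarrow0}\sup_{x\in A}\big|\lambda^{-k}\E_xf(\bm X)-\CC^{(k)}(f;x)\big|=0
\qquad\text{for all }f\in\mathcal C\big(\D\setminus\D_A^{(k-1)}(\epsilon)\big).
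\end{equation}
For every Borel set $B\subseteq\D$ bounded away from $\D_A^{(k-1)}(\epsilon)$,
\begin{equation}\label{eq:sets}
\begin{split}
\inf_{x\in A}\CC^{(k)}(B^\circ;x)
&\le\liminf_{\eta\downarrow0}\inf_{x\in A}\frac{\P_x(\bm X\in B)}{\lambda^k}\\
&\le\limsup_{\eta\downarrow0}\sup_{x\in A}\frac{\P_x(\bm X\in B)}{\lambda^k}
\le\sup_{x\in A}\CC^{(k)}(B^-;x)<\infty .
\end{split}
\end{equation}
\end{theorem}

\subsection{Metastability Analysis}

\begin{assumption}[Attraction Field]\label{A4}
The set $I\subset\R^m$ is open and bounded, $0\in I$, and $a(0)=0$. For each $x\in I$, the trajectory $y_t(x)$ stays in $I$ and tends to $0$. Moreover, $a(x)\cdot x<0$ for all sufficiently small $x\ne0$.
\end{assumption}

Let $\tau=\min\{j\ge0:X_j\notin I\}$. Events involving $X_\tau$ are understood to include $\tau<\infty$.

Set $\G^{(0)}(\epsilon)=\bar B_\epsilon$. For $k\ge1$, let $\G^{(k)}(\epsilon)$ be the set of values taken at time $t_k$ by the paths $\bar h^{(k)}(0,\bm w,\bm v,\bm t)$ with all $|v_j|\le\epsilon$, the horizon being arbitrary. These sets increase with $k$ and $\epsilon$. The number of jumps needed to exit is
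\[
J=\min\{k\ge1:\G^{(k)}(0)\cap I^c\ne\emptyset\}.
\]
Suppose $J<\infty$. Since $a(0)=0$, the value of $h^{(J)}(0,\bm w,\bm t)$ at time $t_J$ depends only on $\bm w$ and $\bm s=(t_2-t_1,\dots,t_J-t_1)$. Call it $z(\bm w,\bm s)$, and define
\[
\Cex(\,\cdot\,)=\int_{(0,\infty)^{(J-1)\uparrow}}\int\I\{z(\bm w,\bm s)\in\cdot\,\}\,\nu^J(d\bm w)\,d\bm s .
\]
There is no outer integral when $J=1$.

\begin{theorem}\label{thm:exit}
Let Assumptions~\ref{A1}, \ref{A2} and~\ref{A4} hold, and let $b\in(0,\infty]$. Suppose that $J<\infty$, that $\G^{(J-1)}(\epsilon)$ is bounded away from $I^c$ for some $\epsilon>0$, and that $\Cex(\partial I)=0$. Then $c:=\Cex(I^c)$ is finite, and the following hold for every compact $A\subset I$ and every $t\ge0$.
\begin{enumerate}
\item[(a)] If $c>0$, then for every Borel set $B\subseteq I^c$,
\begin{align*}
\frac{\Cex(B^\circ)}{c}\,e^{-t}
&\le\liminf_{\eta\downarrow0}\inf_{x\in A}\P_x\big(c\eta\lambda^J\tau>t,\ X_\tau\in B\big)\\
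&\le\limsup_{\eta\downarrow0}\sup_{x\in A}\P_x\big(c\eta\lambda^J\tau>t,\ X_\tau\in B\big)
\le\frac{\Cex(B^-)}{c}\,e^{-t}.
\end{align*}
\item[(b)] If $c=0$, then $\sup_{x\in A}\P_x(\eta\lambda^J\tau\le t)\to0$ as $\eta\downarrow0$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:infty}
In \cite{WR} the starting point ranges over an $\epsilon$-shrinkage of $I$, whose closure is a compact subset of $I$. For $b=\infty$, the condition $J<\infty$ is equivalent to $\sigma(0)\neq0$. In that case $J=1$, the condition on $\G^{(0)}(\epsilon)$ is automatic, $\eta\lambda=H(\eta^{-1})$, and $\Cex=\nu\{w:\sigma(0)w\in\cdot\,\}$. This is the setting of \cite[Corollary~2.9]{WR}.
\end{remark}

\section{Sample Path Large Deviations}\label{sec:LD}

Throughout this section Assumptions~\ref{A1}--\ref{A3} hold and $n=\lfloor T/\eta\rfloor$. Given $\delta>0$, let $\tau_1<\tau_2<\cdots$ be the indices $j$ with $\eta|Z_j|>\delta$, and let $R$ count those that are at most $n$. Set $\tau_0=0$.

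By Assumption~\ref{A1}, $\E|Z|^p<\infty$ for $0<p<\alpha$, and $\lambda$ is regularly varying at $0$ with index $\alpha-1>0$. Also, as $\eta\downarrow0$,
\begin{equation}\label{eq:RV}
nH(\delta/\eta)\sim T\delta^{-\alpha}\lambda,\qquad
\P\big(\eta Z\in\cdot\ \big|\ \eta|Z|>\delta\big)\Rightarrow\delta^{\alpha}\,\nu\big(\cdot\cap\{|w|>\delta\}\big).
\end{equation}

The von Bahr--Esseen inequality \cite[Theorem~2]{vBE} states that a real martingale with $M_0=0$ satisfies $\E|M_n|^p\le2\sum_{j\le n}\E|M_j-M_{j-1}|^p$ for $1\le p\le2$. Applying it to each coordinate and using Doob's maximal inequality gives, for a martingale in $\R^m$ with $M_0=0$,
\begin{equation}\label{eq:vBE}
\P\Big(\max_{j\le n}|M_j|>u\Big)\le 2m\,u^{-p}\sum_{j=1}^n\E|M_j-M_{j-1}|^p .
\end{equation}

\subsection{Technical Lemmas for Theorem~\ref{thm:LD}}

Call a nonempty set $K\subseteq\R^m$ \emph{admissible} if it is compact or if $b=\infty$. Let $K^+$ be the set of points within distance $b+1$ of $\{y_t(x):x\in K,\ t\in[0,T]\}$. If $K$ is admissible, then so is $K^+$, and $a$ and $\sigma$ are bounded on $K^+$. This is our only use of Assumption~\ref{A3}.

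The first lemma says that the process follows the ODE until the first large term.

\begin{lemma}\label{lem:small}
Let $K$ be admissible, $\rho\in(0,1]$ and $N>0$. There is $\delta_0>0$ such that, for each $\delta\in(0,\delta_0]$,
\begin{equation}\label{eq:small}
\sup_{x\in K}\P_x\big(|\bm X_t-y_t(x)|>\rho\text{ for some }t\in[0,T]\text{ with }t<\eta\tau_1\big)=O(\eta^N).
\end{equation}
In particular, the weak law of large numbers holds:
\begin{equation}\label{eq:LLN}
\lim_{\eta\downarrow0}\sup_{x\in K}\P_x\Big(\sup_{t\le T}|\bm X_t-y_t(x)|>\rho\Big)=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $C\ge1$ bound $|a|$ and $|\sigma|$ on $K^+$. Fix $p\in(1,\alpha\wedge2)$ and an integer $L\ge N/(p-1)$, and define $\delta_0$ by $4LCe^{DT}\delta_0=\rho\wedge b$. Consider the martingale and the stopping times
\[
M_j=\eta\sum_{i=1}^j\I\{X_{i-1}\in K^+\}\sigma(X_{i-1})Z_i,\qquad
S_0=0,\quad S_{l+1}=\min\{j>S_l:|M_j-M_{S_l}|>C\delta\}.
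\]
The $j$th increment of the martingale $(M_j-M_{j\wedge S_l})_j$ has norm at most $\eta C|Z_j|\I\{S_l<j\}$, and $\{S_l<j\}$ is independent of $Z_j$. So \eqref{eq:vBE} gives
\[
\P_x(S_{l+1}\le n)\le 2mT\delta^{-p}\,\E|Z|^p\,\eta^{p-1}\,\P_x(S_l\le n).
\]
Hence $\P_x(S_L\le n)=O(\eta^{N})$, uniformly in $x$.

Now suppose $S_L>n$, and let $j\le n$ with $j<\tau_1$. Up to time $j$ the increments of $M$ have norm at most $C\delta$, so $|M_j|\le2LC\delta$. Suppose that $X_0,\dots,X_{j-1}\in K^+$. For small $\eta$ we have $C(\eta+\delta)\le b$, so none of the first $j$ steps is truncated, and $X_j=x+\eta\sum_{i<j}a(X_i)+M_j$. On the other hand, $y_{\eta j}(x)$ differs from $x+\eta\sum_{i<j}a(y_{\eta i}(x))$ by at most $CDT\eta$. Thus $e_i=|X_i-y_{\eta i}(x)|$ satisfies
\[
e_j\le2LC\delta+CDT\eta+\eta D\sum_{i<j}e_i,
\]
and likewise at all earlier indices. For small $\eta$, the discrete Gronwall inequality yields
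\[
e_j\le(2LC\delta+CDT\eta)e^{DT}\le\rho-C\eta .
\]
In particular $X_j\in K^+$, so by induction this bound holds for all such $j$. The ODE moves by at most $C\eta$ between grid points, which proves \eqref{eq:small}. Since $\P(\tau_1\le n)\le nH(\delta/\eta)\to0$, \eqref{eq:LLN} follows.
\end{proof}

The second lemma is the same weak law with finitely many prescribed jumps.

\begin{lemma}\label{lem:plant}
Let $\eta\to0$ along a sequence. Suppose that $x^\eta\to x$, $\bm w^\eta\to\bm w$ and $\eta\bm i^\eta\to\bm t\in(0,T)^{k\uparrow}$, where $\bm i^\eta=(i_1,\dots,i_k)\in\{1,\dots,n\}^{k\uparrow}$. Let $\tilde X$ solve \eqref{eq:rec} from $x^\eta$, with $\eta Z_{i_j}$ replaced by $w_j^\eta$ for $1\le j\le k$. Then its scaled path $\tilde{\bm X}$ converges in probability in $\D$ to $\xi=h^{(k)}(x,\bm w,\bm t)$.
\end{lemma}

\begin{proof}
Put $i_0=t_0=0$ and $s_j=\eta i_j$ for $0\le j\le k$, and $s_{k+1}=t_{k+1}=T$. All limits below are in probability. Suppose that $\tilde X_{i_j}\to\xi_{t_j}$, as is the case for $j=0$. The Markov property, \eqref{eq:LLN} for a closed ball about $\xi_{t_j}$, and \eqref{eq:flow} give
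\begin{equation}\label{eq:piece}
\sup_{s_j\le s<s_{j+1}}\big|\tilde{\bm X}_s-y_{s-s_j}(\xi_{t_j})\big|\to0,
\end{equation}
with $s=T$ included if $j=k$. If $j<k$, it follows that $\tilde X_{i_{j+1}-1}\to\xi_{t_{j+1}-}$. One step of the recursion then gives $\tilde X_{i_{j+1}}\to\xi_{t_{j+1}}$, by continuity of $a$, $\sigma$ and $\varphi_b$. Hence \eqref{eq:piece} holds for every $j\le k$.

Let $\gamma$ be the piecewise linear time change with $\gamma(t_j)=s_j$. It tends uniformly to the identity. By \eqref{eq:piece} and the uniform continuity of each $y_\cdot(\xi_{t_j})$ on $[0,T]$, we get $\sup_t|\tilde{\bm X}_{\gamma(t)}-\xi_t|\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:LD}}

\begin{proposition}\label{prop:seq}
In the setting of Theorem~\ref{thm:LD}, let $f\in\mathcal C(\D\setminus\D_A^{(k-1)}(\epsilon))$. Then $\sup_{x\in A}\CC^{(k)}(f;x)<\infty$. Along any sequence with $\eta\to0$ and $x^\eta\to x$ in $A$,
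\[
\lambda^{-k}\E_{x^\eta}f(\bm X)\to\CC^{(k)}(f;x).
\]
\end{proposition}

\begin{proof}
Choose $\rho\in(0,1\wedge\frac\epsilon2]$ such that $f$ vanishes within distance $2\rho$ of $\D_A^{(k-1)}(\epsilon)$. Put $K_0=A$ and $K_{j+1}=K_j^+$. Take $\delta_0$ from Lemma~\ref{lem:small} with $K=K_k$ and $N>k(\alpha-1)$, so that $\eta^N=o(\lambda^k)$. Fix $\delta\in(0,\delta_0]$.

\medskip\noindent\emph{Step 1: fewer than $k$ large terms do not suffice.}
Apply \eqref{eq:small} and the strong Markov property at $\tau_0,\dots,\tau_{k-1}$. Outside an event of probability $o(\lambda^k)$, we get
\begin{equation}\label{eq:restart}
|\bm X_t-y_{t-\eta\tau_j}(X_{\tau_j})|\le\rho\qquad\text{for }t\in[\eta\tau_j,\eta\tau_{j+1})\cap[0,T],
\end{equation}
for every $j<k$ such that $\tau_j\le n$ and $X_{\tau_j}\in K_k$. Assume this, and assume $R<k$. Steps have length at most $b$, so by induction $X_{\tau_j-1}$ and $X_{\tau_j}$ lie in $K_j$ for $1\le j\le R$. Thus \eqref{eq:restart} holds for all $j\le R$.

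Define $\zeta\in\D$ by $\zeta_t=y_{t-\eta\tau_j}(z_j)$ on $[\eta\tau_j,\eta\tau_{j+1})\cap[0,T]$, where
\[
z_0=x^\eta,\qquad z_j=X_{\tau_j-1}+\varphi_b\big(\sigma(X_{\tau_j-1})\,\eta Z_{\tau_j}\big)\quad(1\le j\le R).
\]
We have $|z_j-X_{\tau_j}|\le\eta\sup_{K_k}|a|$. By \eqref{eq:flow} and \eqref{eq:restart}, $\sup_t|\bm X_t-\zeta_t|\le2\rho$ for small $\eta$. The path $\zeta$ equals $\bar h^{(R)}(x^\eta,\bm w,\bm v,\bm t)$ with $t_j=\eta\tau_j$, $w_j=\eta Z_{\tau_j}$ and $v_j=\bm X_{t_j-}-\zeta_{t_j-}$. Here $|v_j|\le2\rho\le\epsilon$, so $\zeta\in\D_A^{(k-1)}(\epsilon)$, and therefore $f(\bm X)=0$. This proves
\[
\E_{x^\eta}[f(\bm X);R<k]=o(\lambda^k).
\]

\noindent\emph{Step 2: planting $k$ large terms.}
We have $0\le\binom Rk-\I\{R\ge k\}\le(k+1)\binom R{k+1}$, and by \eqref{eq:RV},
$\E\binom R{k+1}=\binom n{k+1}H(\delta/\eta)^{k+1}=O(\lambda^{k+1})$.
Together with Step~1, this gives
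\[
\E_{x^\eta}f(\bm X)=\E_{x^\eta}\Big[\binom Rkf(\bm X)\Big]+o(\lambda^k).
\]
Write $\binom Rk$ as the sum, over $\bm i\in\{1,\dots,n\}^{k\uparrow}$, of the indicator that $Z_{i_1},\dots,Z_{i_k}$ are all large. We obtain the identity
\[
\E_{x^\eta}\Big[\binom Rkf(\bm X)\Big]=\binom nkH(\delta/\eta)^k\;\E f(\tilde{\bm X}).
\]
Here $\tilde{\bm X}$ is the process of Lemma~\ref{lem:plant} with random data: $\bm i^\eta$ is uniform on $\{1,\dots,n\}^{k\uparrow}$, and each $w^\eta_j$ has the law of $\eta Z$ given $\eta|Z|>\delta$. The variables $\bm i^\eta,w_1^\eta,\dots,w_k^\eta$ and the noise sequence are independent.

\medskip\noindent\emph{Step 3: the limit.}
By \eqref{eq:RV}, $\lambda^{-k}\binom nkH(\delta/\eta)^k\to(T\delta^{-\alpha})^k/k!$. Moreover, the law of $(\bm w^\eta,\eta\bm i^\eta)$ converges weakly to
\[
\frac{k!}{(T\delta^{-\alpha})^k}\,\I\big\{|w_j|>\delta\ \forall j;\ \bm t\in(0,T)^{k\uparrow}\big\}\,\nu^k(d\bm w)\,d\bm t .
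\]
By Skorokhod's representation theorem we may take these data to converge almost surely, while keeping them independent of the noise. Condition on them, and apply Lemma~\ref{lem:plant} and bounded convergence. The result is
\[
\lim\lambda^{-k}\E_{x^\eta}f(\bm X)
=\int_{(0,T)^{k\uparrow}}\int f\big(h^{(k)}(x,\bm w,\bm t)\big)\,\I\{|w_j|>\delta\ \forall j\}\,\nu^k(d\bm w)\,d\bm t .
\]
The left side does not involve $\delta$, so the right side is the same for all $\delta\in(0,\delta_0]$. Letting $\delta\downarrow0$ shows that it equals $\CC^{(k)}(f;x)$. Taking $\delta=\delta_0$ bounds it by $(T\delta_0^{-\alpha})^k\sup f$, for every $x\in A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LD}]
Write $\phi_\eta(x)=\lambda^{-k}\E_xf(\bm X)$ and $\phi(x)=\CC^{(k)}(f;x)$. If $x_l\to x$ in $A$, Proposition~\ref{prop:seq} lets us choose $\eta_l<1/l$ with $|\phi_{\eta_l}(x_l)-\phi(x_l)|<1/l$, and it then gives $\phi(x_l)\to\phi(x)$. So $\phi$ is continuous on $A$. Consequently $\phi_\eta(x^\eta)-\phi(x^\eta)\to0$ whenever $\eta\to0$ and $x^\eta$ converges in $A$. By compactness, this is \eqref{eq:unif}.

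Given $B$, choose $\chi\in\mathcal C(\D\setminus\D_A^{(k-1)}(\epsilon))$ equal to $1$ on $B^-$, and let $x^\eta\to x$ in $A$. By Proposition~\ref{prop:seq}, the finite measures $\chi(\xi)\lambda^{-k}\P_{x^\eta}(\bm X\in d\xi)$ converge weakly to $\chi(\xi)\CC^{(k)}(d\xi;x)$. By the usual Portmanteau theorem, all limit points of $\lambda^{-k}\P_{x^\eta}(\bm X\in B)$ lie between $\CC^{(k)}(B^\circ;x)$ and $\CC^{(k)}(B^-;x)$. The latter is at most $\sup_{x'\in A}\CC^{(k)}(\chi;x')<\infty$. Applying this to convergent subsequences of nearly extremal starting points gives \eqref{eq:sets}.
\end{proof}

The same weak convergence shows that, for $x^\eta\to x$ in $A$,
\begin{equation}\label{eq:ae}
\lambda^{-k}\E_{x^\eta}F(\bm X)\to\CC^{(k)}(F;x)
\end{equation}
for every bounded Borel $F$ that vanishes outside such a set $B$ and is continuous $\CC^{(k)}(\,\cdot\,;x)$-almost everywhere.

\begin{remark}
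Suppose $\CC^{(k)}(B^\circ;x)=\CC^{(k)}(B^-;x)>0$. Applying \eqref{eq:ae} to $f\I_B$, with $f$ bounded and continuous, gives
$\P_x(\bm X\in\cdot\mid\bm X\in B)\Rightarrow\CC^{(k)}(\,\cdot\cap B;x)/\CC^{(k)}(B;x)$.
This is the catastrophe principle of \cite[Corollary~2.7]{WR}.
\end{remark}

\section{Metastability Analysis}\label{sec:exit}

We now work under the hypotheses of Theorem~\ref{thm:exit} and fix a compact set $A\subset I$. If $b=\infty$, compose $a$ and $\sigma$ with the projection onto a ball containing $I$. This makes them bounded and, by Remark~\ref{rem:infty}, changes nothing in the statement. So Assumption~\ref{A3} may be imposed.

\subsection{Technical Lemmas for Theorem~\ref{thm:exit}}

By Assumption~\ref{A4}, small balls about the origin are invariant under the flow. Each point of $I$ has a neighborhood that is carried into any given such ball at a common time. Hence $y_t\to0$ uniformly on compact subsets of $I$. Define
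\[
\psi(x)=\inf_{t\ge0}\dist\big(y_t(x),I^c\big).
\]
With $y_\infty=0$, the map $(t,x)\mapsto y_t(x)$ is continuous from $[0,\infty]\times I$ to $I$. So $\psi$ is continuous and positive on $I$. As $0\le\psi\le\dist(\cdot,I^c)$ and $I$ is bounded, $\psi$ is uniformly continuous on $\R^m$ and vanishes exactly on $I^c$. It is nondecreasing along the flow.

Fix $\epsilon>0$ such that $\bar B_\epsilon$ is invariant and $\G^{(J-1)}(2\epsilon)$ is bounded away from $I^c$. Let $r>0$ be so small that
\begin{equation}\label{eq:r}
\psi\ge2r\quad\text{on }A\cup\G^{(J-1)}(2\epsilon).
\end{equation}
The set $K=\{\psi\ge r/2\}$ is a compact neighborhood of $0$ in $I$. Choose $t_*>0$ with $y_{t_*}(K)\subseteq\bar B_\epsilon$. We first study the exit from $\{\psi\ge r\}$, and put
\[
\theta=\min\{j\ge0:\psi(X_j)<r\},\qquad
\mu_r=\Cex\big(\cdot\cap\{\psi<r\}\big),\qquad c_r=\mu_r(\R^m).
\]

\begin{lemma}\label{lem:geo}
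Let $\zeta=\bar h^{(k)}(x,\bm w,\bm v,\bm t)$, on any horizon, with all $|v_j|\le\epsilon$. If $|\zeta_s|\le\epsilon$ and at most $J-1$ of the $t_j$ exceed $s$, then $\psi(\zeta_t)\ge2r$ for all $t\ge s$.
\end{lemma}

\begin{proof}
The path stays in $\bar B_\epsilon\subseteq\G^{(J-1)}(2\epsilon)$ from time $s$ until the first $t_j>s$. There it takes the value $v+\varphi_b(\sigma(v)w_j)$, where $v=\zeta_{t_j-}+v_j\in\bar B_{2\epsilon}$. So its value at each jump time after $s$ lies in $\G^{(J-1)}(2\epsilon)$. Now use \eqref{eq:r} and the monotonicity of $\psi$ along the flow.
\end{proof}

The next lemma computes the probability of an exit during a delayed window.

\begin{lemma}\label{lem:window}
We have $c_r<\infty$. Suppose also that $\Cex(\psi=r)=0$. Let $Jt_*+1\le u<u'$, and let $g:\R^m\to[0,\infty)$ be bounded and continuous. Then
$q_\eta(x)=\lambda^{-J}\E_x[g(X_\theta);\,u<\eta\theta\le u']$
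satisfies
\[
\limsup_{\eta\downarrow0}\sup_{x\in K}q_\eta(x)<\infty,\qquad
\lim_{(\eta,x)\to(0,0)}q_\eta(x)=(u'-u)\,\mu_r(g).
\]
\end{lemma}

\begin{proof}
Take $T=u'+1$. On $\D$ define
\[
\vartheta(\xi)=\inf\{t:\psi(\xi_t)<r\},\qquad W=\{u<\vartheta\le u'\},\qquad F(\xi)=g(\xi_{\vartheta(\xi)})\I_W(\xi).
\]
These are Borel by right continuity, and $q_\eta(x)=\lambda^{-J}\E_xF(\bm X)$.

\medskip\noindent\emph{The set $W$ is bounded away from $\D_K^{(J-1)}(\epsilon)$.}
Choose $\kappa\in(0,1)$ such that $\psi$ changes by at most $r/2$ over distances up to $\kappa$. Suppose $\xi\in W$ and $\zeta\in\D_K^{(J-1)}(\epsilon)$ satisfy $d_{J_1}(\xi,\zeta)<\kappa$. We have $\psi(\xi_t)\ge r$ on $[0,u]$ and $\psi(\xi_{\vartheta(\xi)})\le r$. Hence $\zeta$ stays in $K$ on $[0,Jt_*]$, and $\psi(\zeta_t)\le3r/2$ for some $t>Jt_*$. One of the $J$ intervals $((i-1)t_*,it_*]$, $1\le i\le J$, contains no jump time of $\zeta$, and for that $i$ we have $|\zeta_{it_*}|\le\epsilon$. This contradicts Lemma~\ref{lem:geo}. The bound on $q_\eta$ now follows from \eqref{eq:sets}, as does $\CC^{(J)}(W;0)<\infty$.

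\medskip\noindent\emph{The value of $\CC^{(J)}(F;0)$.}
Let $\xi=h^{(J)}(0,\bm w,\bm t)$ and $z=\xi_{t_J}=z(\bm w,\bm s)$. Lemma~\ref{lem:geo}, applied to the first $J-1$ jumps, and the monotonicity of $\psi$ give
\begin{equation}\label{eq:shape}
\psi(\xi_t)\ge2r\quad(t<t_J),\qquad \psi(\xi_t)\ge\psi(z)\quad(t\ge t_J).
\end{equation}
Thus $F(\xi)=g(z)\,\I\{\psi(z)<r,\ u<t_J\le u'\}$.

Whatever the horizon, $\psi(z)<r$ forces every gap $t_{j+1}-t_j$ to be at most $t_*$. Indeed, $\xi_{t_j}\in K$ by \eqref{eq:shape}, so a longer gap would give $|\xi_{t_j+t_*}|\le\epsilon$, and then $\psi(z)\ge2r$ by Lemma~\ref{lem:geo}. So $t_J-t_1<u$. Hence, for each $(\bm w,\bm s)$ with $\psi(z)<r$, the values $t_1>0$ for which $u<t_J\le u'$ form an interval of length exactly $u'-u$. Integrating over $t_1$ first gives
\[
\CC^{(J)}(F;0)=(u'-u)\,\mu_r(g).
\]
The case $g=1$ shows that $c_r<\infty$.

\medskip\noindent\emph{Continuity of $F$.}
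Keep $\xi$ and $z$ as above, and use \eqref{eq:shape}. If $\psi(z)>r$, then $F$ vanishes near $\xi$. If $\psi(z)<r$, and $\xi'\circ\gamma$ is uniformly close to $\xi$ for a time change $\gamma$, then $\vartheta(\xi')=\gamma(t_J)$ and $\xi'_{\gamma(t_J)}$ is close to $z$. So $F$ is continuous at $\xi$ unless $\psi(z)=r$ or $t_J\in\{u,u'\}$. When $\Cex(\psi=r)=0$, these exceptions form a null set, and \eqref{eq:ae} gives the limit of $q_\eta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exit}}

Let $\Theta=\eta\lambda^J\theta$. Adding up consecutive windows determines the joint law of $\Theta$ and $X_\theta$.

\begin{proposition}\label{prop:exit}
Suppose \eqref{eq:r} holds and $\Cex(\psi=r)=0$. For every bounded continuous $g\ge0$ and every $t\ge0$, uniformly in $x\in A$,
\[
\lim_{\eta\downarrow0}\E_x[g(X_\theta);\,\Theta\le t]=\mu_r(g)\int_0^te^{-c_rs}\,ds .
\]
\end{proposition}

\begin{proof}
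Put $T_0=Jt_*+2$, $\ell=\lceil T_0/\eta\rceil$ and $\Delta=\eta\ell\lambda^J$. Then $\eta\ell\to T_0$ and $\Delta\to0$. Let
\[
Q_\eta(x)=\Delta^{-1}\E_x[g(X_\theta);\,\ell<\theta\le2\ell].
\]
Squeeze $(\eta\ell,2\eta\ell]$ between fixed windows and apply Lemma~\ref{lem:window}. This shows that $Q_\eta$ is bounded on $K$, uniformly for small $\eta$, and that $Q_\eta(x)\to\mu_r(g)$ as $(\eta,x)\to(0,0)$. By the Markov property at time $i\ell$,
\begin{equation}\label{eq:markov}
\E_x\big[g(X_\theta);\,(i+1)\Delta<\Theta\le(i+2)\Delta\big]
=\Delta\,\E_x\big[Q_\eta(X_{i\ell});\,\Theta>i\Delta\big],\qquad i\ge0.
\end{equation}
The process lies in $K$ before time $\theta$, so \eqref{eq:markov} is $O(\Delta)$, uniformly in $i$ and $x$.

Given $\beta>0$, choose $\kappa>0$ such that $|Q_\eta-\mu_r(g)|\le\beta$ on $\bar B_\kappa$ for small $\eta$. Then choose $i_0$ such that $y_s(K)\subseteq\bar B_{\kappa/2}$ for all $s\ge i_0T_0$. For $i\ge i_0$, the Markov property at time $(i-i_0)\ell$ and \eqref{eq:LLN} give
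\[
\P_x\big(\Theta>i\Delta,\ |X_{i\ell}|>\kappa\big)\le\sup_{x'\in K}\P_{x'}\big(|X_{i_0\ell}|>\kappa\big)\to0 .
\]
So for small $\eta$, all $i\ge i_0$ and all $x$, the right side of \eqref{eq:markov} is within $2\beta\Delta$ of $\Delta\,\mu_r(g)\P_x(\Theta>i\Delta)$. Also, $\sup_{x\in A}\P_x(\Theta\le\Delta)\to0$ by \eqref{eq:LLN}, because $\psi\ge2r$ along every trajectory that starts in $A$.

Now sum \eqref{eq:markov} over the $i$ with $(i+2)\Delta\le t$. The first $i_0$ windows and the last incomplete window contribute $O(\Delta)$. Replacing the Riemann sum of the monotone function $s\mapsto\P_x(\Theta>s)$ by its integral also costs $O(\Delta)$. Since $\beta$ is arbitrary,
\begin{equation}\label{eq:volterra}
\E_x[g(X_\theta);\,\Theta\le t]=\mu_r(g)\int_0^t\P_x(\Theta>s)\,ds+o(1),
\end{equation}
uniformly for $x\in A$ and $t$ in bounded intervals. For $g=1$ this reads
\[
\P_x(\Theta>t)=1-c_r\int_0^t\P_x(\Theta>s)\,ds+o(1).
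\]
By Gronwall's inequality, $\P_x(\Theta>t)\to e^{-c_rt}$ with the same uniformity. Substituting this into \eqref{eq:volterra} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exit}]
As $r\downarrow0$, the sets $\{\psi<r\}$ decrease to $I^c$. By Lemma~\ref{lem:window} they have finite $\Cex$-measure for small $r$. Therefore
\begin{equation}\label{eq:rlimit}
c_r\downarrow c<\infty,\qquad \mu_r(I^-)\downarrow\Cex(\partial I)=0,
\end{equation}
and $\Cex(\psi=r)=0$ for all but countably many small $r$. We use only such $r$. Note that $\theta\le\tau$, with equality when $X_\theta\notin I$.

If $c=0$, Proposition~\ref{prop:exit} gives $\limsup_{\eta\downarrow0}\sup_{x\in A}\P_x(\eta\lambda^J\tau\le t)\le1-e^{-c_rt}$. Letting $r\downarrow0$ proves (b).

Let $c>0$, and take any sequence $\eta\to0$ with starting points $x^\eta\in A$. The limit $e^{-c_rt'}$ of $\P_{x^\eta}(\Theta>t')$ tends to $0$ as $t'\to\infty$. So Proposition~\ref{prop:exit} gives, for each $s\ge0$, the weak convergence
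\[
\pi^\eta_s:=\P_{x^\eta}(s<\Theta<\infty,\ X_\theta\in\cdot\,)\ \Rightarrow\ e^{-c_rs}\mu_r/c_r .
\]
For Borel $B\subseteq I^c$ and $s=t/c$, we have
\[
\pi_s^\eta(B)\le\P_{x^\eta}\big(c\eta\lambda^J\tau>t,\ X_\tau\in B\big)\le\pi_s^\eta(B)+\pi_0^\eta(I).
\]
The measures $\mu_r$ and $\Cex$ agree on the closed set $I^c$. By the Portmanteau theorem, every limit point of the middle term therefore lies between
\[
e^{-c_rt/c}\,\frac{\Cex(B^\circ)}{c_r}
\qquad\text{and}\qquad
e^{-c_rt/c}\,\frac{\Cex(B^-)}{c_r}+\frac{\mu_r(I^-)}{c_r}.
\]
Let $r\downarrow0$ and use \eqref{eq:rlimit}. Since the points $x^\eta\in A$ were arbitrary, (a) follows.
\end{proof}

\end{document}
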